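\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathscr{E}}
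\newcommand{\Op}{\mathsf{O}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the Wightman axioms for the\\[1mm]
bootstrap correlation functions of the Sinh-Gordon model}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{4mm}
\centerline{\bf Abstract}
\vspace{3mm}

Kozlowski and Simon showed that the multi-point functions produced by the bootstrap program for the 1+1 dimensional Sinh-Gordon model obey the Wightman axioms, provided that the series defining them converge absolutely. We give a short proof of this theorem under the same convergence hypothesis. Discarding the form factors with too many arguments gives operators on a fixed dense domain of Fock space, whose vacuum expectation values are partial sums of the series. Hermiticity and positivity follow directly. Clustering reduces to the Riemann--Lebesgue lemma and holds in every direction. Local commutativity becomes an exact identity between finite sums, proved with one residue and one contour shift.

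\tableofcontents

\section{Introduction}

A relativistic quantum field theory can be recovered from its vacuum expectation values as soon as these are tempered distributions obeying the Wightman axioms \cite{SW}. For integrable models in 1+1 dimensions, the bootstrap program \cite{KW,Smirnov} supplies explicit candidates. One starts from the $S$-matrix, solves a system of functional equations for the form factors, and assembles the solutions into series of multiple integrals. Two questions then arise: whether the series converge, and whether their sums obey the axioms.

For the Sinh-Gordon model, Kozlowski \cite{Koz} proved convergence for the two-point functions at space-like separation. Kozlowski and Simon obtained the series for all multi-point functions in \cite{KS1}. In \cite{KS2} they answered the second question, assuming absolute convergence. Their proof works on the $k$-point integrals. For local commutativity and positivity it imports three further representations of these integrals from \cite{KS1}. It then derives clustering from local commutativity, the mass gap and a refined structure theorem for tempered distributions.

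The aim of this paper is to prove the theorem of \cite{KS2} more simply, without using any result of \cite{KS1,KS2}. We set to zero all form factors with more than $d$ arguments. The resulting operators preserve a dense domain, so they can be multiplied freely, and their vacuum expectation values are partial sums of the given series. The cut-off breaks the residue axiom, on which locality depends. However, in a commutator this axiom is needed for only one of the two operators. Two space-like separated operators therefore commute \emph{exactly} between given vectors once the cut-off of the left one is large enough. Each axiom then passes to the limit, and the only infinite series ever summed is the one whose convergence is assumed.

Several ingredients are known. Expansions of local fields on the $S$-symmetric Fock space go back to Lashkevich \cite{Lash}, who noted that Wick's theorem turns them into series for the correlation functions, and to Schroer and Wiesbrock \cite{SchW}. Bostelmann and Cadamuro made them rigorous \cite{BC1} in the framework of Lechner \cite{Lech}, and related the form factor axioms to locality with respect to wedge-local fields \cite{BC2}. The strategy for local commutativity is that of Kirillov and Smirnov \cite{KiS,Smirnov}: use two different crossing formulae for the two operators, then shift the exchanged rapidities by $\ii\pi$. It is also followed in \cite{BFK,KS2}. Positivity is obtained from a squared norm in \cite{KS2} too, and the Riemann--Lebesgue argument is a standard one for translations on Fock space. What we add is the cut-off argument, an interpolation proof that the two crossing formulae agree (Lemma \ref{lem:mirror}), and a reduction of all boundary values to a one-variable Fourier integral (Lemma \ref{lem:bv}).

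Section \ref{sec:setup} states the axioms, defines the correlation functions, gives the theorem and introduces the operators. Section \ref{sec:proof} checks the six axioms in turn. Appendix \ref{app} explains why the form factors of \cite{KS2} have the properties that we use.

\section{Preliminary setup}\label{sec:setup}

\subsection{Wightman axioms}

On $\R^{1,1}$, put $\bs x*\bs y=x_0y_0-x_1y_1$ and
$\Lambda_t=\left(\begin{smallmatrix}\cosh t&-\sinh t\\-\sinh t&\cosh t\end{smallmatrix}\right)$.
Test functions are Schwartz functions on $(\R^{1,1})^k$. We write
\[
\wh G(\bs q_1,\dots,\bs q_k)=\int G(\bs x_1,\dots,\bs x_k)\prod_{c=1}^k\ee^{\ii\bs q_c*\bs x_c}\,\dd\bs x_c\,,
\qquad
G^*(\bs x_1,\dots,\bs x_k)=\ov{G(\bs x_k,\dots,\bs x_1)}\,.
\]
Fields carry labels $\alpha$. Each label has a spin $\mathsf s_\alpha$ and an adjoint $\alpha^\dagger$. For $\bs\alpha=(\alpha_1,\dots,\alpha_k)$, put $\bs\alpha^*=(\alpha_k^\dagger,\dots,\alpha_1^\dagger)$.

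\begin{defin}\label{def:W}
A family of tempered distributions $\cW_{\bs\alpha}$, with $\cW_\emptyset=1$, obeys the Wightman axioms if it has the following properties.
\begin{itemize}
\item {\bf Covariance}. If $G_{t,\bs v}=G\big(\Lambda_t^{-1}(\bs x_1+\bs v),\dots,\Lambda_t^{-1}(\bs x_k+\bs v)\big)$, then
$\cW_{\bs\alpha}[G_{t,\bs v}]=\ee^{-t\sum_c\mathsf s_{\alpha_c}}\,\cW_{\bs\alpha}[G]$.

\item {\bf Spectral condition}. There is a tempered distribution $\mathcal V_{\bs\alpha}$ such that
\begin{equation}\label{eq:diff}
\cW_{\bs\alpha}[G]=\mathcal V_{\bs\alpha}[H]\int g
\qquad\text{for}\qquad
G=g(\bs x_k)\,H(\bs x_1-\bs x_2,\dots,\bs x_{k-1}-\bs x_k)\,.
\end{equation}
Its Fourier transform is supported in $V_+^{k-1}$, where $V_+=\{\bs q:q_0\ge|q_1|\}$.

\item {\bf Hermiticity}. $\ov{\cW_{\bs\alpha}[G]}=\cW_{\bs\alpha^*}[G^*]$.

\item {\bf Local commutativity}. If $(\bs x_c-\bs x_{c+1})^2<0$ on $\supp G$, then
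$\cW_{\bs\alpha}[G]=\cW_{\tau_c\bs\alpha}[\tau_cG]$, where $\tau_c$ exchanges the entries $c$ and $c+1$.

\item {\bf Positivity}. For any finite family of pairs $(\bs\alpha_j,G_j)$, of arbitrary lengths,
$\sum_{j,l}\cW_{(\bs\alpha_j^*,\bs\alpha_l)}[G_j^*\otimes G_l]\ge0$.

\item {\bf Cluster property}. For space-like $\bs v$,
$\cW_{(\bs\alpha,\bs\alpha')}[G\otimes H_{0,t\bs v}]\to\cW_{\bs\alpha}[G]\,\cW_{\bs\alpha'}[H]$ as $t\to\pm\infty$.
\end{itemize}
\end{defin}

For a single self-adjoint label of spin zero, such as the Sinh-Gordon field $\bs\Psi$, these are the hypotheses of the reconstruction theorem \cite{SW}.

\subsection{The bootstrap correlation functions}

The letters $\beta,\gamma,\eta,\theta,\lambda,\mu$ denote tuples of rapidities, possibly empty, and $u,v$ denote single rapidities. We write $|\theta|$ for the length of $\theta$, $\|\theta\|$ for its Euclidean norm and $\rev\theta$ for the reversed tuple. A number added to a tuple is added to each entry. With $m>0$ the mass,
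\[
\bs p(\theta)=m\sum_j(\cosh\theta_j,\sinh\theta_j)\,,\qquad
S(\theta-\beta)=\prod_{j,l}S(\theta_j-\beta_l)\,.
\]

\subsubsection{The $S$-matrix and form factors}

The Sinh-Gordon $S$-matrix is
\[
S(u)=\frac{\sinh u-\ii\sin(2\pi\mathfrak b)}{\sinh u+\ii\sin(2\pi\mathfrak b)}\,,\qquad 0\le\mathfrak b\le\tfrac12\,.
\]
It satisfies $S(-u)=S(u\pm\ii\pi)=S(u)^{-1}$, has modulus one on $\R$, and is holomorphic and bounded on some strip $-\delta<\Im u<\pi+\delta$.

The form factors $\cF=\cF^{(\alpha)}$ of a label are meromorphic functions of $n=0,1,2,\dots$ variables with the following properties.
\begin{itemize}
\item[(F1)] $\cF(\dots,u,v,\dots)=S(u-v)\,\cF(\dots,v,u,\dots)$.
\item[(F2)] $\cF(u+\ii\pi,\beta)=\cF(\beta,u-\ii\pi)$.
\item[(F3)] $-\ii\Res_{u=v}\cF(u+\ii\pi,v,\beta)=\big(1-S(v-\beta)\big)\,\cF(\beta)$.
\item[(F4)] $\cF(\beta+t)=\ee^{t\mathsf s_\alpha}\cF(\beta)$.
\item[(F5)] For each $n$ there are $\delta,C>0$ such that $\cF(\beta)\prod_{a<b}(\beta_a-\beta_b-\ii\pi)$ is holomorphic and bounded by $C\ee^{C\|\beta\|}$ in the region where $-\delta<\Im(\beta_a-\beta_b)<\pi+\delta$ for all $a<b$.
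\end{itemize}
Properties (F1)--(F4) are the bootstrap axioms. We fix a family of such labels which is closed under the involution
\begin{equation}\label{eq:dagger}
\cF^{(\alpha^\dagger)}(\beta)=\ov{\cF^{(\alpha)}\Big(\rev{\ov\beta}+\ii\pi\Big)}\,.
\end{equation}
The Sinh-Gordon form factors considered in \cite{KS2} form such a family, see Appendix \ref{app}.

\subsubsection{The multi-point functions}

Let $\bs n=(n_{ba})_{1\le a<b\le k}\in\N^{k(k-1)/2}$, and let $\gamma$ consist of one tuple $\gamma^{(ba)}\in\R^{n_{ba}}$ for each pair $a<b$. For $1\le c\le k$, put
\[
\theta^c=\big(\gamma^{(c1)},\dots,\gamma^{(c\,c-1)}\big),\qquad
\beta^c=\big(\gamma^{(kc)},\dots,\gamma^{(c+1\,c)}\big),\qquad
\bs q_c=\bs p(\theta^c)-\bs p(\beta^c)\,,
\]
and set
\[
\mathcal S(\gamma)=\prod_{a<a'<b<b'}S\big(\gamma^{(b'a')}-\gamma^{(ba)}\big)\,,\qquad
\cR[G](\gamma)=\wh G(\bs q_1,\dots,\bs q_k)\,.
\]
The phase in this Fourier transform is
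\begin{equation}\label{eq:P}
\sum_{c=1}^k\bs q_c*\bs x_c=-\sum_{c=1}^{k-1}\bs P_c*(\bs x_c-\bs x_{c+1})\,,
\qquad
\bs P_c=\sum_{a\le c<b}\bs p\big(\gamma^{(ba)}\big)=-(\bs q_1+\dots+\bs q_c)\,.
\end{equation}
The correlation functions of \cite{KS1,KS2} are
\begin{equation}\label{eq:W}
\cW_{\bs\alpha}[G]=\sum_{\bs n}\cI^{(\bs n)}_{\bs\alpha}[G]\,,
\end{equation}
where
\begin{equation}\label{eq:I}
\cI^{(\bs n)}_{\bs\alpha}[G]=\lim_{\eps_1,\dots,\eps_k\to0^+}\int
\prod_{a<b}\frac{\dd\gamma^{(ba)}}{n_{ba}!\,(2\pi)^{n_{ba}}}\;
\mathcal S(\gamma)\,\cR[G](\gamma)\prod_{c=1}^k
\cF^{(\alpha_c)}\Big(\rev{\theta^c}+\ii\pi-\ii\eps_c,\beta^c\Big)\,.
\end{equation}
The existence of this limit is shown in the next subsection. The hypothesis of \cite{KS2}, which we also make, is the following.

\begin{conj}\label{conj}
For every $\bs\alpha$ and every test function $G$, the series \eqref{eq:W} converges absolutely, and $\cW_{\bs\alpha}$ is a tempered distribution.
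\end{conj}

\begin{theorem}\label{thm}
If Conjecture \ref{conj} holds, the distributions $\cW_{\bs\alpha}$ obey all the axioms of Definition \ref{def:W}. Moreover, the cluster property holds for every $\bs v\ne\bs0$.
\end{theorem}

\subsection{Boundary values}

Let $\sE_N$ be the Fr\'echet space of smooth functions $\varphi$ on $\R^N$ for which all the seminorms $\sup_\gamma\ee^{M\|\gamma\|}|\partial^\nu\varphi(\gamma)|$ are finite. We drop $N$ when it is clear from the context.

\begin{lemma}\label{lem:bv}
Let $0\le r\le N$, let $\Pi$ be a set of pairs $(j,l)$ with $1\le j<l\le N$ and $l>r$, and choose signs $\sigma_l=\pm1$. For $\eps\in(0,1]^\Pi$, put
\[
T_\eps\varphi(\gamma_1,\dots,\gamma_r)=\int
\frac{\varphi(\gamma)\;\dd\gamma_{r+1}\cdots\dd\gamma_N}{\prod_{(j,l)\in\Pi}(\gamma_l-\gamma_j+\ii\sigma_l\eps_{jl})}\,.
\]
Then $(\eps,\varphi)\mapsto T_\eps\varphi$ extends to a continuous map $[0,1]^\Pi\times\sE_N\to\sE_r$.
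\end{lemma}

\begin{proof}
Integrating over $\gamma_N$, then $\gamma_{N-1}$, and so on, writes $T_\eps$ as a composition of maps of the same kind. So we may take $r=N-1$ and, up to complex conjugation, $\sigma_N=1$. Put $\widetilde\varphi(\,\cdot\,;t)=\int\ee^{\ii t\gamma_N}\varphi\,\dd\gamma_N$. Since $1/w=-\ii\int_0^\infty\ee^{\ii tw}\dd t$ for $\Im w>0$,
\[
T_\eps\varphi=(-\ii)^{|\Pi|}\int_{\R_+^\Pi}\ee^{-\sum_jt_j(\eps_{jN}+\ii\gamma_j)}\;
\widetilde\varphi\Big(\gamma_1,\dots,\gamma_{N-1};\sum_jt_j\Big)\prod_j\dd t_j\,.
\]
For any $M$, each seminorm of $\widetilde\varphi(\,\cdot\,;t)$ is at most $(1+|t|)^{-M}$ times a continuous seminorm of $\varphi$. Derivatives of the exponential in $\gamma_j$ or $\eps_{jN}$ only produce powers of $t_j$. Hence the right-hand side is continuous in $\varphi$, uniformly in $\eps\in[0,1]^\Pi$, and Lipschitz in $\eps$ in each seminorm.
\end{proof}

We apply this to the function
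\begin{equation}\label{eq:M}
\cM(\theta;\beta)=\cF\big(\rev\theta+\ii\pi,\beta\big)=\cF\big(\beta,\rev\theta-\ii\pi\big)
=\frac{\mathcal H(\theta;\beta)}{\prod_{j,l}(\beta_l-\theta_j)}\,.
\end{equation}
The second equality is (F2), and the third defines $\mathcal H$. By (F5), $\mathcal H$ is holomorphic and of at most exponential growth on a tube around the real points. By Cauchy's inequalities, multiplication by $\mathcal H(\,\cdot+\ii\kappa)$ is continuous on $\sE$, jointly with the small real vector $\kappa$. The same holds for the factors $S$.

Each singular integrand below is an element of $\sE$ times factors $\cM(\theta;\beta)$ whose tuples $\beta$ are disjoint and integrated over. The variables can always be ordered so that $\theta$ precedes $\beta$ in each factor. We absorb the functions $\mathcal H$ into the numerator $\varphi$ and define the integral as $T_0\varphi$. We write $\cM^\pm$, or $\beta\pm\ii0$, to record the signs $\sigma_l$. The continuity in Lemma \ref{lem:bv} gives three rules.
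\begin{itemize}
\item[(R1)] The integrations may be done jointly or successively, last variable first, for any such ordering.
\item[(R2)] The integral is the limit of the ordinary integrals obtained by giving the arguments of each $\cM^\pm$ constant imaginary parts. These may tend to zero in any manner, subject to $\pm\Im(\beta_l-\theta_j)>0$.
\item[(R3)] Only the values of $\varphi$ at real points matter, so (F1) may be used under the integral. A factor $\beta_l-\theta_j$ common to numerator and denominator may be cancelled.
\end{itemize}

By \eqref{eq:P}, each entry $u$ of $\gamma$ satisfies $m\cosh u\le\sum_c\|\bs q_c\|$. Thus $\cR$ maps the Schwartz space continuously into $\sE$. By (R2), the limit \eqref{eq:I} exists and is a tempered distribution.

\subsection{The truncated operators}

Write $\int\DD\lambda=\sum_{r\ge0}\frac{1}{r!\,(2\pi)^r}\int_{\R^r}\dd\lambda$. A \emph{wave function} is a function of real tuples such that
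\[
\psi(\dots,u,v,\dots)=S(v-u)\,\psi(\dots,v,u,\dots)\,.
\]
The Fock space $\mathfrak h$ consists of the wave functions of finite norm for $\langle\psi,\chi\rangle=\int\DD\lambda\,\ov{\psi(\lambda)}\chi(\lambda)$. The vacuum $\Omega$ is $1$ on the empty tuple and $0$ elsewhere. Let $\mathfrak d\subset\mathfrak h$ consist of the vectors with finitely many non-zero components, each lying in $\sE$.

A \emph{splitting} $\lambda=\eta\sqcup\theta$ is one of the $2^{|\lambda|}$ ways to distribute the entries of $\lambda$ between two subtuples, keeping their order. Its weight $\omega(\eta,\theta)$ is the product of $S(v-u)$ over all $u\in\theta$ and $v\in\eta$ such that $u$ precedes $v$ in $\lambda$. If $h$ obeys (F1), as the conjugate of a wave function does, then $h(\lambda)\,\omega(\eta,\theta)=h(\eta,\theta)$. Counting the splittings with given lengths therefore yields
\begin{equation}\label{eq:split}
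\int\DD\lambda\;h(\lambda)\sum_{\lambda=\eta\sqcup\theta}\omega(\eta,\theta)\,\varphi(\eta;\theta)
=\int\DD\eta\,\DD\theta\;h(\eta,\theta)\,\varphi(\eta;\theta)\,.
\end{equation}

Fix a label $\alpha$, a test function $f$ on $\R^{1,1}$ and a cut-off $d\in\N\cup\{\infty\}$. Put
\[
K(\theta;\beta)=\wh f\big(\bs p(\theta)-\bs p(\beta)\big)\,\cM^{(\alpha)}(\theta;\beta)
\quad\text{if }|\theta|+|\beta|\le d\,,
\]
and $K=0$ otherwise. This kernel is a wave function in $\theta$ and obeys (F1) in $\beta$. For $\chi\in\mathfrak d$, define
\begin{equation}\label{eq:O}
\big(\Op^d_\alpha[f]\chi\big)(\lambda)=\sum_{\lambda=\eta\sqcup\theta}\omega(\eta,\theta)\int\DD\beta\;K^+(\theta;\beta)\,\chi(\eta,\beta)\,.
\end{equation}

\begin{lemma}\label{lem:op}
Formula \eqref{eq:O} defines a wave function with components in $\sE$, and for $\psi\in\mathfrak d$,
\begin{equation}\label{eq:form}
\big\langle\psi,\Op^d_\alpha[f]\chi\big\rangle=\int\DD\eta\,\DD\theta\,\DD\beta\;\ov{\psi(\eta,\theta)}\,K^+(\theta;\beta)\,\chi(\eta,\beta)\,.
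\end{equation}
If $d<\infty$, then $\Op^d_\alpha[f]$ maps $\mathfrak d$ into itself, and its adjoint on $\mathfrak d$ is $\Op^d_{\alpha^\dagger}[\ov f]$.
\end{lemma}

\begin{proof}
Since $p_0(\theta)\le\|\bs p(\theta)-\bs p(\beta)\|+p_0(\beta)$, the function $\wh f(\bs p(\theta)-\bs p(\beta))\chi(\eta,\beta)$ lies in $\sE$ in all its variables. By Lemma \ref{lem:bv}, so does each term of \eqref{eq:O}. Exchanging two neighbours in $\lambda$ produces the required factor $S$. It comes from $\chi$ if both lie in $\eta$, from $K$ if both lie in $\theta$, and from $\omega$ otherwise. Formula \eqref{eq:form} is \eqref{eq:split} with $h=\ov\psi$.

For $d<\infty$, the operator changes lengths by at most $d$, so it preserves $\mathfrak d$. By \eqref{eq:dagger}, $\ov{K(\theta;\beta)}$ is the kernel of $(\alpha^\dagger,\ov f)$ at $(\beta;\theta)$. The sign $+$ is preserved because $\ov{\beta_l-\theta_j+\ii0}=-(\theta_j-\beta_l+\ii0)$. Conjugating \eqref{eq:form} thus gives the adjoint.
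\end{proof}

\begin{prop}\label{prop:wick}
Let $G=f_1\otimes\dots\otimes f_k$ and $\Op_c=\Op^{d_c}_{\alpha_c}[f_c]$, with all $d_c$ finite. Then $\langle\Omega,\Op_1\cdots\Op_k\Omega\rangle$ is the sum of $\cI^{(\bs n)}_{\bs\alpha}[G]$ over those $\bs n$ for which $|\theta^c|+|\beta^c|\le d_c$ for all $c$. Consequently, under Conjecture \ref{conj},
\begin{equation}\label{eq:lim}
\cW_{\bs\alpha}[G]=\lim_{\min_cd_c\to\infty}\langle\Omega,\Op_1\cdots\Op_k\Omega\rangle\,.
\end{equation}
\end{prop}

\begin{proof}
Expand $(\Op_1\cdots\Op_k\Omega)(\emptyset)$ by \eqref{eq:O}, starting from the left. Step $c$ removes a subtuple $\theta^c$ from the current tuple, appends new integration variables $\beta^c$ at its end, and contributes a weight $\omega$ and the kernel $K_c^+(\theta^c;\beta^c)$. The tuple is empty at the start and after step $k$. Say that a variable has type $(ba)$ if it is appended at step $a$ and removed at step $b$, and let $\gamma^{(ba)}$ list these $n_{ba}$ variables in order. A term of the expansion is an assignment of types to the entries of $\beta^1,\dots,\beta^k$. In each term, $\theta^c=(\gamma^{(c1)},\dots,\gamma^{(c\,c-1)})$, and the functions $\wh f_c$ multiply to $\cR[G]$.

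Let $u$, of type $(ba)$, precede $v$, of type $(b'a')$, in $(\beta^1,\dots,\beta^k)$, so that $a\le a'$. The weights contain $S(v-u)$ exactly when $u$ is removed while $v$ is present and stays, that is, when $a'<b<b'$. The pairs with $a<a'$ give $\mathcal S(\gamma)$. By (F1), the pairs with $a=a'$ sort the argument $\beta^a$ of $K_a$ into $(\gamma^{(ka)},\dots,\gamma^{(a+1\,a)})$.

All terms with the same $\bs n$ thus have the integrand of \eqref{eq:I}. There are $\prod_a|\beta^a|!\,/\prod_{a<b}n_{ba}!$ of them, which turns $\prod_a\DD\beta^a$ into the measure of \eqref{eq:I}. Rules (R1)--(R3) identify the boundary values. Finally, \eqref{eq:lim} follows from absolute convergence.
\end{proof}

\section{Proof of the Wightman axioms}\label{sec:proof}

We now assume Conjecture \ref{conj} and prove Theorem \ref{thm}. The first two axioms hold term by term, as in \cite{KS2}. The other four come from \eqref{eq:lim}.

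\subsection{The covariance axiom}

The phase \eqref{eq:P} is translation invariant, and $\Lambda_t^{-1}\bs p(\gamma)=\bs p(\gamma+t)$. Hence $\cR[G_{t,\bs v}](\gamma)=\cR[G](\gamma+t)$. Substitute $\gamma\to\gamma-t$ in \eqref{eq:I}. The factor $\mathcal S$ is unchanged, and (F4) produces $\ee^{-t\sum_c\mathsf s_{\alpha_c}}$. Summing over $\bs n$ gives the axiom.

\subsection{Spectral condition}

Take $G$ as in \eqref{eq:diff} and write $H=\wh h$. By \eqref{eq:P} and Fourier inversion,
\[
\cR[G](\gamma)=(2\pi)^{2(k-1)}\,h(\bs P_1,\dots,\bs P_{k-1})\int g\,.
\]
So \eqref{eq:diff} holds if we define $\mathcal V_{\bs\alpha}[H]=\cW_{\bs\alpha}[G]$ using one fixed $g$ of integral $1$. Each $\bs P_c$ lies in $V_+$. Thus $\mathcal V_{\bs\alpha}[\wh h]=0$ whenever $h$ vanishes on $V_+^{k-1}$.

\subsection{Hermiticity}

By Lemma \ref{lem:op}, the conjugate of $\langle\Omega,\Op^d_{\alpha_1}[f_1]\cdots\Op^d_{\alpha_k}[f_k]\Omega\rangle$ is $\langle\Omega,\Op^d_{\alpha_k^\dagger}[\ov{f_k}]\cdots\Op^d_{\alpha_1^\dagger}[\ov{f_1}]\Omega\rangle$. Letting $d\to\infty$ gives the axiom for tensor products, and these span a dense subspace of the Schwartz space.

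\subsection{Local commutativity}

In \eqref{eq:form}, the spectator variables $\eta$ stand on the left. We first show that they can be put on the right if the poles are passed on the other side. This is the only use of the residue axiom.

\begin{lemma}\label{lem:mirror}
For $d=\infty$ and $\psi,\chi\in\mathfrak d$,
\begin{align}
\big\langle\psi,\Op^\infty_\alpha[f]\chi\big\rangle
&=\int\DD\theta\,\DD\eta\,\DD\beta\;\ov{\psi(\theta,\eta)}\,K^-(\theta;\beta)\,\chi(\beta,\eta)\,,\label{eq:form-}\\
\big(\Op^\infty_\alpha[f]\chi\big)(\lambda)
&=\sum_{\lambda=\theta\sqcup\eta}\omega(\theta,\eta)\int\DD\beta\;K^-(\theta;\beta)\,\chi(\beta,\eta)\,.\label{eq:O-}
\end{align}
\end{lemma}

\begin{proof}
As in Lemma \ref{lem:op}, the right-hand side of \eqref{eq:O-} is a wave function with components in $\sE$, whose scalar product with $\psi$ is the right-hand side of \eqref{eq:form-}. So it suffices to prove \eqref{eq:form-}. Put
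\[
X(\eta\,|\,\theta;\beta\,|\,\eta')=\ov{\psi(\eta,\theta,\eta')}\,K(\theta;\beta)\,\chi(\eta,\beta,\eta')\,.
\]
This function is symmetric in each of its four tuples.

In $\cF(\rev\theta+\ii\pi,u+\ii\pi,v,\beta)$, move the pair $(u+\ii\pi,v)$ to the front by (F1). The resulting factors $S$ cancel at $u=v$. Then (F3), with the residue now taken in $v$, gives
\[
-\ii\Res_{v=u}K(u,\theta;v,\beta)=\big(S(\theta-u)\,S(u-\beta)-1\big)\,K(\theta;\beta)\,.
\]
The factor $S(\theta-u)$ moves $u$ to the right of $\theta$ in $\ov\psi$, and $S(u-\beta)$ moves it to the right of $\beta$ in $\chi$. Therefore
\begin{equation}\label{eq:res}
-\ii\lim_{v\to u}(v-u)\,X(\eta\,|\,u,\theta;v,\beta\,|\,\eta')
=X(\eta\,|\,\theta;\beta\,|\,u,\eta')-X(\eta,u\,|\,\theta;\beta\,|\,\eta')\,.
\end{equation}

Now interpolate between the two formulae. Let $\mu=(\beta+\ii0,\beta'-\ii0)$ and
\[
Q(s)=\int_sX(\eta\,|\,\theta;\mu\,|\,\eta')\,,\qquad
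\int_s=\int\DD\eta\,\DD\eta'\,\DD\theta\,\DD\beta\,\DD\beta'\;s^{|\eta|+|\beta|}\,(1-s)^{|\eta'|+|\beta'|}\,.
\]
Only finitely many lengths contribute, so $Q$ is a polynomial. The right-hand sides of \eqref{eq:form} and \eqref{eq:form-} are $Q(1)$ and $Q(0)$. Differentiating $s^r/r!$ or $(1-s)^r/r!$ singles out one variable of the corresponding tuple. By the symmetry of $X$,
\begin{align*}
Q'(s)={}&\int_s\int\frac{\dd u}{2\pi}\Big[X(\eta,u\,|\,\theta;\mu\,|\,\eta')-X(\eta\,|\,\theta;\mu\,|\,u,\eta')\Big]\\
&+\int_s\int\frac{\dd v}{2\pi}\Big[X(\eta\,|\,\theta;v+\ii0,\mu\,|\,\eta')-X(\eta\,|\,\theta;v-\ii0,\mu\,|\,\eta')\Big]\,.
\end{align*}
In the second line, integrate first over $v$, as (R1) allows. When the entries of $\theta$ are distinct, the Sokhotski--Plemelj formula gives $-\ii$ times the sum of the residues at these entries, and each of them is given by \eqref{eq:res}. After multiplication by $\prod_{j,l}(\mu_l-\theta_j)$, both sides of this identity lie in $\sE$, so it holds for all $\theta$ by continuity. In the term belonging to the entry $u$, the factors $\mu_l-u$ cancel by (R3). By symmetry, summing over $u\in\theta$ under $\int\DD\theta$ amounts to replacing $\theta$ by $(u,\theta)$ and integrating with $\dd u/2\pi$. By \eqref{eq:res}, the second line is then minus the first. Hence $Q'=0$ and $Q(1)=Q(0)$.
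\end{proof}

An operator with finite cut-off changes lengths by a bounded amount. It therefore also acts on wave functions having infinitely many components in $\sE$, and both sides of the next identity are finite sums of integrals.

\begin{prop}\label{prop:comm}
Let $f,g$ have compact supports, with $x_1-y_1>|x_0-y_0|$ for all $\bs x\in\supp f$ and $\bs y\in\supp g$. Let $A=\Op^d_\alpha[f]$ with $d<\infty$, and $B=\Op^\infty_{\alpha'}[g]$. Then
\[
\langle\psi,AB\chi\rangle=\langle\psi,BA\chi\rangle\qquad\text{for all }\psi,\chi\in\mathfrak d\,.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the two products.} By \eqref{eq:form}, $\langle\psi,AB\chi\rangle$ is the integral of $\ov{\psi(\lambda,\theta)}\,K_A^+(\theta;\mu)\,(B\chi)(\lambda,\mu)$. Insert \eqref{eq:O-}. A splitting of $(\lambda,\mu)$ is a pair of splittings $\lambda=\theta'\sqcup\eta$ and $\mu=\gamma\sqcup\beta$, and its weight is $\omega(\theta',\eta)\,\omega(\gamma,\beta)\,S(\gamma-\eta)$. Using \eqref{eq:split} in $\lambda$ and in $\mu$, we get
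\begin{equation}\label{eq:AB}
\langle\psi,AB\chi\rangle=\int Y\;S(\gamma-\eta)\,K_A^+(\theta;\gamma,\beta)\,K_B^-(\theta',\gamma;\beta')\,,
\qquad Y=\ov{\psi(\theta',\eta,\theta)}\,\chi(\beta',\eta,\beta)\,,
\end{equation}
where all six tuples are integrated with the measure $\DD$.

Likewise, by \eqref{eq:form-}, $\langle\psi,BA\chi\rangle$ is the integral of $\ov{\psi(\theta',\lambda)}\,K_B^-(\theta';\mu)\,(A\chi)(\mu,\lambda)$. Insert \eqref{eq:O}, with $\mu=\beta'\sqcup\gamma$ and $\lambda=\eta\sqcup\theta$. The weight is $\omega(\beta',\gamma)\,\omega(\eta,\theta)\,S(\eta-\gamma)$, so
\begin{equation}\label{eq:BA}
\langle\psi,BA\chi\rangle=\int Y\;S(\eta-\gamma)\,K_A^+(\gamma,\theta;\beta)\,K_B^-(\theta';\beta',\gamma)\,.
\end{equation}
In both formulae the cut-off reads $|\theta|+|\gamma|+|\beta|\le d$. We fix six lengths obeying it and show that the corresponding terms agree.

\emph{Step 2: the contour shift.} For small $\eps>0$ and $0\le\Im z\le\pi$, let
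\begin{multline*}
J_\eps(z)=\int Y\;S(\gamma+z-\eta)\;\wh f(\bs q)\,\wh g(\bs q')\;
\cF^{(\alpha)}\big(\rev\theta+\ii\pi-\ii\eps,\;\gamma+z,\;\beta+\ii\eps\big)\\
\times\cF^{(\alpha')}\big(\beta'-\ii\eps,\;\rev\gamma+z-\ii\pi,\;\rev{\theta'}-\ii\pi+\ii\eps\big)\,,
\end{multline*}
where $\bs q=\bs p(\theta)-\bs p(\beta)-\bs p(\gamma+z)$ and $\bs q'=\bs p(\theta')-\bs p(\beta')+\bs p(\gamma+z)$.

In each form factor, the imaginary part of an argument minus that of any later argument lies in $[-\eps,\pi-\eps]$. By (F5), both form factors are holomorphic in $z$ and, at fixed $\eps$, grow at most exponentially in the rapidities. The factor $S$ is holomorphic and bounded. For $\bs x\in\supp f$, $\bs y\in\supp g$, $u\in\R$ and $t\in[0,\pi]$,
\[
\Im\bs p(u+\ii t)*(\bs y-\bs x)=m\sin t\,\big[(x_1-y_1)\cosh u-(x_0-y_0)\sinh u\big]\ge0\,.
\]
So $|\ee^{\ii\bs q*\bs x+\ii\bs q'*\bs y}|\le1$ on the supports. Integration by parts in $\bs x$ then gives $|\wh f(\bs q)\wh g(\bs q')|\le C_M(1+\|\bs q\|)^{-M}$ for every $M$. Moreover, $(p_0\pm p_1)(\gamma+z)=\ee^{\pm z}(p_0\pm p_1)(\gamma)$, whence
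\[
p_0(\gamma)\le C\,\ee^{|\Re z|}\big(\|\bs q\|+p_0(\theta)+p_0(\beta)\big)\,.
\]
It follows that $Y\,\wh f(\bs q)\,\wh g(\bs q')$ decays faster than any exponential in all the rapidities, locally uniformly in $z$.

Thus $J_\eps$ is continuous on the closed strip and holomorphic inside. A real shift of $z$ is absorbed by translating $\gamma$. Hence $J_\eps$ is constant, and $J_\eps(0)=J_\eps(\ii\pi)$.

Now let $\eps\to0$. By \eqref{eq:M} and (R2), $J_\eps(0)$ tends to the term of \eqref{eq:AB}. In $J_\eps(\ii\pi)$, rename $\gamma$ as $\rev\gamma$ and use $\bs p(\gamma+\ii\pi)=-\bs p(\gamma)$ and $S(\gamma+\ii\pi-\eta)=S(\eta-\gamma)$. By \eqref{eq:M} and (R2) again, it tends to the term of \eqref{eq:BA}.
\end{proof}

We can now deduce the axiom. Both of its sides are tempered distributions. By a cut-off at infinity, a partition of unity and the density of tensor products, it suffices to treat $G=f_1\otimes\dots\otimes f_k$ with compact support on which $\bs x_c-\bs x_{c+1}$ stays in one of the two space-like wedges. The claim is symmetric under $\tau_c$, so we may assume that $(f,g)=(f_c,f_{c+1})$ is as in Proposition \ref{prop:comm}.

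Give every operator except $\Op_{c+1}$ the cut-off $d$. Apply the proposition to $\psi=(\Op_1\cdots\Op_{c-1})^*\Omega$ and $\chi=\Op_{c+2}\cdots\Op_k\Omega$. Only finitely many form factors of $B$ occur in it, so for all sufficiently large finite $d_{c+1}$,
\[
\langle\Omega,\Op_1\cdots\Op_c\Op_{c+1}\cdots\Op_k\Omega\rangle=\langle\Omega,\Op_1\cdots\Op_{c+1}\Op_c\cdots\Op_k\Omega\rangle\,.
\]
Choose such a $d_{c+1}\ge d$ and let $d\to\infty$. By \eqref{eq:lim}, $\cW_{\bs\alpha}[G]=\cW_{\tau_c\bs\alpha}[\tau_cG]$.

\subsection{Positivity}

\begin{prop}\label{prop:vec}
There are continuous linear maps $G\mapsto\Phi_{\bs\alpha}[G]$ from the Schwartz spaces to $\mathfrak h$, with $\Phi_\emptyset[1]=\Omega$, such that
\begin{equation}\label{eq:gram}
\cW_{(\bs\alpha^*,\bs\alpha')}[G^*\otimes H]=\big\langle\Phi_{\bs\alpha}[G],\Phi_{\bs\alpha'}[H]\big\rangle\,.
\end{equation}
\end{prop}

\begin{proof}
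Put $\Phi^d_{\bs\alpha}[f_1\otimes\dots\otimes f_k]=\Op^d_{\alpha_1}[f_1]\cdots\Op^d_{\alpha_k}[f_k]\Omega$, and extend linearly to finite sums of tensor products. For such sums $G$ and $H$, Lemma \ref{lem:op} and \eqref{eq:lim} give
\[
\big\langle\Phi^d_{\bs\alpha}[G],\Phi^{d'}_{\bs\alpha'}[H]\big\rangle\longrightarrow\cW_{(\bs\alpha^*,\bs\alpha')}[G^*\otimes H]
\qquad\text{as }\min(d,d')\to\infty\,.
\]
Taking $(\bs\alpha',H)=(\bs\alpha,G)$ shows that $\|\Phi^d_{\bs\alpha}[G]-\Phi^{d'}_{\bs\alpha}[G]\|^2\to0$. The limits $\Phi_{\bs\alpha}[G]$ therefore exist, and they satisfy \eqref{eq:gram}. In particular, $\|\Phi_{\bs\alpha}[G]\|^2=\cW_{(\bs\alpha^*,\bs\alpha)}[G^*\otimes G]$ is bounded by the square of a Schwartz seminorm of $G$. So $\Phi_{\bs\alpha}$ and \eqref{eq:gram} extend by continuity to all test functions.
\end{proof}

The sum in the positivity axiom is thus $\big\|\sum_j\Phi_{\bs\alpha_j}[G_j]\big\|^2\ge0$.

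\subsection{Cluster decomposition}

Replacing $f$ by $f_{0,\bs v}$ multiplies $K(\theta;\beta)$ by $\ee^{-\ii(\bs p(\theta)-\bs p(\beta))*\bs v}$. By \eqref{eq:O}, induction on the number of operators and passage to the limit,
\[
\Phi_{\bs\alpha'}[H_{0,\bs v}](\lambda)=\ee^{-\ii\bs p(\lambda)*\bs v}\,\Phi_{\bs\alpha'}[H](\lambda)\,.
\]
Hence \eqref{eq:gram} gives
\[
\cW_{(\bs\alpha,\bs\alpha')}[G\otimes H_{0,t\bs v}]=\int\DD\lambda\;\ee^{-\ii t\,\bs p(\lambda)*\bs v}\,h(\lambda)\,,
\qquad h=\ov{\Phi_{\bs\alpha^*}[G^*]}\;\Phi_{\bs\alpha'}[H]\in L^1(\DD\lambda)\,.
\]
By \eqref{eq:gram} with one of the vectors equal to $\Omega$, the empty tuple contributes $\cW_{\bs\alpha}[G]\,\cW_{\bs\alpha'}[H]$.

Let $\bs v\neq\bs0$. The function $u\mapsto\bs p(u)*\bs v$ has at most one critical point, so its preimages of null sets are null. By Fubini's theorem, the same holds for $\lambda\mapsto\bs p(\lambda)*\bs v$ on non-empty tuples. The image of $h\,\DD\lambda$, restricted to these tuples, is therefore a finite absolutely continuous measure on $\R$. Its Fourier transform tends to zero as $t\to\pm\infty$, by the Riemann--Lebesgue lemma. This proves the cluster property and completes the proof of Theorem \ref{thm}. \qed

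\section*{Conclusion}

Under Conjecture \ref{conj}, the bootstrap correlation functions are limits of vacuum expectation values of truncated operators, and they inherit the Wightman axioms from finite identities. The conjecture itself is not addressed here. It is needed only for the family of labels under consideration, which may consist of the field $\bs\Psi$ alone. The explicit form of $S$ was never used, so the proof covers every scalar $S$-matrix with the symmetry and boundedness properties listed before (F1).

\appendix

\section{The Sinh-Gordon form factors}\label{app}

Let $\mathsf F$ be the minimal two-particle form factor, normalised by $\mathsf F(\infty)=1$ \cite{FMS,BK}. It is meromorphic, it is holomorphic and bounded for $0\le\Im u\le2\pi$, and it satisfies $\mathsf F(u)=S(u)\mathsf F(-u)$ and $\ov{\mathsf F(\ov u)}=\mathsf F(-u)$. Put $\varkappa=\sin(2\pi\mathfrak b)$, which is non-zero in the interacting case. The form factors of \cite{KS2} are
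\begin{equation}\label{eq:Ktr}
\cF(\beta)=\sum_{\ell\in\{0,1\}^n}(-1)^{\ell_1+\dots+\ell_n}\,p_n(\beta\,|\,\ell)
\prod_{a<b}\mathsf F(\beta_a-\beta_b)\Big(1-\frac{\ii\varkappa\,(\ell_a-\ell_b)}{\sinh(\beta_a-\beta_b)}\Big)\,,
\end{equation}
where the functions $p_n$ satisfy the following conditions.
\begin{itemize}
\item[a)] $p_n$ is entire, $2\ii\pi$-periodic in each $\beta_a$, and symmetric in the pairs $(\beta_a,\ell_a)$.
\item[b)] $p_{n+2}(u+\ii\pi,u,\beta\,|\,j,j',\ell)=g(j,j')\,p_n(\beta\,|\,\ell)+h(j,j'\,|\,u,\beta)$, with $g(0,1)=g(1,0)=-1/(\varkappa\,\mathsf F(\ii\pi))$.
\item[c)] $p_n(\beta+t\,|\,\ell)=\ee^{t\mathsf s}\,p_n(\beta\,|\,\ell)$.
\item[d)] $|p_n(\beta\,|\,\ell)|\le C\prod_a\cosh(\Re\beta_a)^{\mathfrak w}$ for some real $\mathfrak w$.
\end{itemize}
For empty $\beta$, condition b) is understood with $h(0,1\,|\,u)=h(1,0\,|\,u)$; see the remark below.

Theorem 1 of Babujian and Karowski \cite{BK} states that a)--c) imply (F1)--(F4). In their notation $\nu=-2\mathfrak b$, and their $n$-particle form factor is $2^{n/2}$ times ours.

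For (F5), note that $\mathsf F(u)=S(u)\mathsf F(-u)$ and $S(0)=-1$ give $\mathsf F(0)=0$. The same relation shows that $\mathsf F$ stays holomorphic and bounded slightly below $\R$. So $(u-\ii\pi)\mathsf F(u)$ and $(u-\ii\pi)\mathsf F(u)/\sinh u$ are holomorphic and $O(1+|u|)$ on a strip $-\delta<\Im u<\pi+\delta$. Together with d), this gives (F5) for each term of \eqref{eq:Ktr}.

Finally, the adjoint \eqref{eq:dagger} has the form \eqref{eq:Ktr} with the function $(-1)^n\,\ov{p_n(\ov\beta+\ii\pi\,|\,1-\ell)}$, which again satisfies a)--d).

\medskip
\noindent\emph{Remark.} The convention on $h$ says that the two-particle form factor has no pole at $\ii\pi$, which is (F3) for empty $\beta$. For even spin, and so for $\bs\Psi$, it follows from a) and c). It is implicit in \cite{KS1,KS2}, where \eqref{eq:Ktr} is taken to solve the bootstrap axioms, and it cannot be dropped. Indeed, suppose that the label of $B$ has $\rho(v)=-\ii\Res_{u=v}\cF(u+\ii\pi,v)\not\equiv0$. The proof of Lemma \ref{lem:mirror} then gives $Q'=-\wh g(\bs0)\langle\psi,R\chi\rangle$, where $g$ is the test function of $B$ and $R$ multiplies by $\sum_j\rho(\lambda_j)$. Proposition \ref{prop:comm} becomes $[A,B]=-\wh g(\bs0)[A,R]$. When $A$ has the label $\bs\Psi$, the vacuum to one-particle matrix element of this commutator is independent of $d\ge1$ and in general non-zero, so local commutativity fails.

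\end{document}
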